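\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prob}[tm]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The forbidden submatrices for Slash-free orderings\\ and strong cocomparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all minimal $0,1$-matrices whose rows and columns cannot be permuted so as to
avoid {\em Slash}, the submatrix with rows $01,10$. Up to transposition and complementation,
they form six infinite families and five further matrices.

We also prove that, for the adjacency matrix of a reflexive graph, an induced $K_{3,3}$ is the
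only additional obstacle to using one permutation for both rows and columns. Hence a reflexive
graph is a strong cocomparability graph if and only if it has no induced $K_{3,3}$ and its
adjacency matrix contains no matrix from our list. This replaces the invertible pairs in the
theorem of Hell, Huang and Lin by explicit obstructions, and gives a forbidden subgraph
characterization of the class.
\end{abstract}

\section{Introduction}

Several classes of graphs and bigraphs can be defined by asking for an ordering of a
$0,1$-matrix in which a fixed small matrix $F$ does not occur as a submatrix; see \cite{krw}.
In an {\em $F$-free ordering} the rows and the columns are permuted independently, and in a
{\em symmetric} one they are permuted in the same way. Two prominent choices of $F$ are
\[\Gamma=\begin{bmatrix}1&1\\1&0\end{bmatrix}\qquad\mbox{and}\qquad
Slash=\begin{bmatrix}0&1\\1&0\end{bmatrix}.\]
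The existence of an $F$-free ordering is inherited by submatrices, so one may ask for the
minimal matrices that have none. The model for such a result is Tucker's list for the
consecutive ones property \cite{tucker}. We identify a matrix with the bigraph whose vertices
are its {\em lines} (rows and columns) and whose edges are its $1$'s. For $\Gamma$ the list is
short.

\begin{tm}\cite{af,hks,lub}
A matrix has a $\Gamma$-free ordering exactly when its bigraph has no induced cycle of length
six or more. \qed
\end{tm}

Forbidding both $\Gamma$ and $Slash$ gives the bigraphs whose complements are circular arc
graphs (see \cite{fhh,hhlm}). Their minimal obstructions were listed by Trotter and Moore
\cite{tm}. For symmetric orderings of {\em reflexive} graphs, which have a loop at every
vertex, the same two conditions give the strongly chordal graphs and the interval graphs.
The obstructions for these were listed by Farber \cite{far} and by Lekkerkerker and Boland
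\cite{lb}.

For $Slash$ alone the known characterizations are of a different kind. Call a matrix
{\em orderable} if it has a $Slash$-free ordering. A {\em strong cocomparability graph} is a
reflexive graph whose adjacency matrix has a symmetric $Slash$-free ordering. A pair of
vertices $(u,v)$ {\em forces} $(u',v')$ if $uu',vv'$ are edges and $uv',vu'$ are not. (In a
bigraph, the two vertices of a pair are taken from the same side.) A pair $(u,v)$ is
{\em invertible} if a sequence of forcings leads from it to $(v,u)$.

\begin{tm}\cite{hhlm}\label{hhlm}
A matrix is orderable if and only if its bigraph has no invertible pair. \qed
\end{tm}

\begin{tm}\cite{hhl}\label{hhl}
The strong cocomparability graphs are exactly the reflexive graphs without invertible pairs.
\qed
\end{tm}

There are equivalent formulations by edge-asteroids \cite{hhlm} and weak edge-asteroids
\cite{huang}. All these structures consist of walks that may overlap in any way, with most
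adjacencies left unspecified. Hell, Huang and Lin \cite{hhl} therefore asked for a
characterization of strong cocomparability graphs by forbidden subgraphs. By computer they
found $52$ minimal forbidden graphs on at most nine vertices, in addition to those on Gallai's
list \cite{gallai} for cocomparability graphs. Orderable matrices also arise in voting theory,
where Constantinescu and Wattenhofer \cite{cw} used the cycles of length at least eight to show
that no finite list of obstructions suffices.

In Section~\ref{list} we define an explicit list $\LL$. Up to transposition and
complementation, it consists of six infinite families and five further matrices.

\begin{tm}\label{matrices}
The minimal matrices without a $Slash$-free ordering are precisely the members of $\LL$.
\end{tm}

The cycles and the chordal bigraphs in $\LL$ are thus among the obstructions of Trotter and
Moore, although we do not use their theorem.

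Huang \cite{huang} observed that the reflexive $K_{3,3}$ has an orderable adjacency matrix but
is not a strong cocomparability graph. We show that it is the only minimal graph of this kind.

\begin{tm}\label{main}
For every reflexive graph $G$, the following are equivalent:
\begin{description}
\item{(i)} $G$ is a strong cocomparability graph;
\item{(ii)} $G$ has no induced $K_{3,3}$, and its adjacency matrix is orderable;
\item{(iii)} $G$ has no induced $K_{3,3}$, and its adjacency matrix has no submatrix in $\LL$.
\end{description}
\end{tm}

In other words, the class is obtained by forbidding, as induced subgraphs, $K_{3,3}$ and the
graphs whose vertex set is a union $X\cup Y$ (not necessarily disjoint) such that the
$X\times Y$ block of the adjacency matrix is in $\LL$. Not all of these graphs are
vertex-minimal. We return to this in Section~\ref{remarks}.

\section{$Slash$-free orderings and the list}\label{list}

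Matrices are considered up to permutations of rows and of columns, and a row is identified with
the set of columns in which it has a $1$. The {\em complement} of a matrix is obtained by
exchanging $0$ and $1$. Transposition preserves orderability, and so does complementation
(reverse the order of the rows). The list $\LL$ is the closure of the following matrices under
these two operations, and each name below also stands for the transposed and complemented
forms.

\step{Cycles.} $C_{2n}$ for $n\ge4$.

\step{Fans.} Take a path $x_1x_2\dots x_n$ and a separate edge $ee'$, with $e$ on the same side
as $x_1$.
\begin{itemize}
\item $F_n$ ($n\ge7$ odd) has one further vertex, adjacent to $e,x_3,x_5,\dots,x_{n-2}$.
\item $D_n$ ($n\ge5$) has two further, nonadjacent, vertices: a {\em hub} for $x_1$ and a hub
for $x_n$. The hub for $x$ is adjacent to all vertices of the path and of the separate edge that
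lie on the same side as $x$, except $x$ itself.
\item $D_n^+$ ($n\ge6$ even) is $D_n$ with the two hubs made adjacent.
\end{itemize}

\step{Ladders.} The {\em staircase} on a sequence of lines has a $1$ in a given row and column
exactly when the row precedes the column. To {\em flip} a row-column pair is to change its entry.
Let $x_1,\dots,x_n$ be alternately rows and columns.
\begin{itemize}
\item $O_n$ ($n\ge12$, $n\equiv0 \bmod 4$) is the staircase on $x_1,\dots,x_n$ with all
$x_ix_{i+1}$ and $x_1x_n$ flipped.
\item $L_n$ ($n\ge8$, $n\not\equiv3\bmod4$) is the staircase on $u,x_1,\dots,x_n,v$ with all
$x_ix_{i+1}$, $ux_n$ and $x_1v$ flipped, and with $uv$ also flipped when $n\equiv0\bmod4$. Here
$u$ is on the side opposite to $x_n$, and $v$ on the side opposite to $x_1$.
\end{itemize}
For example, $L_8$ is a six-cycle with pendant paths of length two at two adjacent vertices.

\step{Sporadic matrices.} $S_1,\dots,S_5$ are, in this order,
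\[
\left[\begin{smallmatrix}1&0&0&0&1&1\\0&1&0&1&0&1\\0&0&1&1&1&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}0&1&1&0&0\\1&1&0&0&1\\0&0&0&1&1\\0&0&1&1&1\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}1&0&0&1&0&0\\0&1&0&0&1&0\\0&0&1&0&0&1\\1&1&1&0&0&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}1&0&0&0&0&0\\0&1&0&1&1&0\\0&0&1&1&0&1\\1&1&1&1&0&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}0&1&1&0&0\\1&0&0&0&0\\0&0&0&1&1\\1&1&0&1&0\\0&1&1&1&0\end{smallmatrix}\right].
\]

\medskip
We now set up our tools. For rows $a,b,c$ of a matrix $M$, write $a|bc$ if there are columns
\[y\in a\sm(b\cup c)\qquad\mbox{and}\qquad y'\in(b\cap c)\sm a.\]
We then say that $a|bc$ {\em by} $(y,y')$, and call $y,y'$ {\em witnesses}. In a $Slash$-free
ordering, $b$ and $c$ must then both precede or both follow $a$; this is the non-betweenness
constraint of \cite{cw}. The relation is unchanged by complementing $M$. Note that $a|bb$ says
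that $a$ and $b$ are incomparable under inclusion.

Let $H_a$ be the graph on the rows incomparable with $a$ in which $bc$ is an edge when $a|bc$.
Write $b\equiv_a c$ if $b$ and $c$ lie in the same component of $H_a$. Our first lemma is an
analogue of Gallai's triangle lemma \cite{gallai}; related statements appear in \cite{hhlm}.

\begin{lemma}\label{tri}
If $b|ac$ and $x$ is incomparable with $b$, then $b|xa$, $b|xc$ or $x|ac$. Consequently:
\begin{enumerate}
\item if $x$ and $a$ lie in different components of $H_b$, then the component of $a$ is
contained in a component of $H_x$;
\item if $p_0\dots p_m$ is an induced path of $H_b$, then $p_0\dots p_{i-2}$ and
$p_{i+2}\dots p_m$ are paths of $H_{p_i}$.
\end{enumerate}
\end{lemma}

\pf Let $b|ac$ by $(y,y')$. If $x$ contains exactly one of $y,y'$, then $x|ac$ or $b|xa$.
Otherwise, by complementation, assume it contains neither, and take $z\in x\sm b$. If $z$ lies in
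$a$ or $c$, then $b|xa$ or $b|xc$ by $(y,z)$. If not, then $x|ac$ by $(z,y')$. \qed

\medskip
A row is {\em constant} on a set of columns if it contains all or none of them.

\begin{lemma}\label{const}
Let $a,c$ be incomparable, and suppose neither $a|cx$ nor $c|ax$. Then $x$ is constant on
$a\sd c$. If also $x$ is incomparable with $a$ and $x|ac$ fails, then
$a\cap c=a\cap x=c\cap x$ holds in $M$ or in its complement.
\end{lemma}

\pf If $x$ is not constant on $a\sd c$, it contains exactly one of some $y\in a\sm c$ and
$y'\in c\sm a$. This gives $c|ax$ or $a|cx$. For the second statement, complement if necessary so
that $x$ is disjoint from $a\sd c$. Then $x$ has a column outside $a\cup c$, and hence
$a\cap c\subseteq x$. \qed

\medskip
Following Gallai \cite{gallai}, we define a {\em knotting graph} $K$. Its vertices are the pairs
$(a,A)$, where $a$ is a row and $A$ is a component of $H_a$. Vertices $(a,A)$ and $(b,B)$ are
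adjacent when $b\in A$ and $a\in B$. A triangle of $K$ corresponds to rows $a,b,c$ with
$b\equiv_ac$, $c\equiv_ba$ and $a\equiv_cb$. We call such rows an {\em asteroidal triple}.

\begin{prp}\label{knot}
$M$ is orderable if and only if $K$ is bipartite.
\end{prp}

\pf Given a $Slash$-free ordering, colour $(a,A)$ according to whether $A$ lies before or after
$a$. Conversely, given a proper two-colouring, assign to each ordered pair $(a,b)$ of
incomparable rows the colour of $(a,A)$, where $b\in A$. Then $(a,b)$ and $(b,a)$ have different
colours. If $(a,b)$ and $(a',b')$ force the same pair of columns, then $a|bb'$ and $b'|aa'$, so
$(a,b)$, $(a,b')$, $(a',b')$ have the same colour. Hence no pair of rows is invertible. An
invertible pair of columns would force an invertible pair of rows, so Theorem~\ref{hhlm}
applies. \qed

\begin{prp}\label{easy}
No member of $\LL$ is orderable, but all its proper submatrices are.
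\end{prp}

\pf We first find odd closed walks in $K$. Three consecutive rows of a cycle form an asteroidal
triple, as do the first three rows of each $S_i$.

In a fan, take $a=x_1$ and $c=e$ to be rows, and let $b$ be the last row of the path. The rows
of the path show that $a\equiv_cb$. In $D_n$ and $D_n^+$ we have $a|cb$, and in $F_n$ we have
$a|cx_{n-2}$ and $a|x_{n-2}b$. For odd $n$ symmetry gives $c\equiv_ba$. For even $n$ the hub $q$
for $x_n$ satisfies $b|cq$ and $b|qa$. So $a,b,c$ is an asteroidal triple.

For ladders we use columns $t_j$, and rows $b_i$ consisting of $t_{i-1}$ and all $t_j$ with
$j>i$. Besides $b_0,\dots,b_s$, the ladders have the following lines.
\begin{center}
\begin{tabular}{lll}
 & columns & other rows\\ \hline
$O_{2s+4}$, $s$ even & $t_{-1},\dots,t_s$ & $h=\{t_{-1},t_s\}$\\
$L_{2s+5}$, $s$ even & $t_{-1},\dots,t_{s+1}$ & $b_{s+1}$, \ $h=\{t_{-1}\}$, \ $h'=\{t_{-1},\dots,t_s\}$\\
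$L_{2s+4}$, $s$ even & $z,t_{-1},\dots,t_s$ & $h=\{t_{-1},z\}$, \ $h'=\{t_s,z\}$\\
$L_{2s+4}$, $s$ odd & $z,t_{-1},\dots,t_s$ & $h=\{t_{-1}\}$, \ $h'=\{t_s,z\}$
\end{tabular}
\end{center}
Always $b_i|b_{i-1}b_{i+1}$ and $b_1|hb_0$. In the first three cases $H_{b_s}$ contains the path
$hb_{s-1}$, $hh'b_{s+1}b_{s-1}$ or $hh'b_{s-1}$, respectively. Also $h|b_1b_s$, except in $L_8$,
where $b_1b_0b_2$ is a path of $H_h$. Thus $h,b_1,\dots,b_s$ gives an odd closed walk in $K$. In
the last case $h,b_1,\dots,b_s,h'$ does, because $b_s|b_{s-1}h'$, $h'|b_sb_0$, $h'|b_0h$ and
$h|h'b_1$.

We turn to minimality. Call a column ordering {\em good} if, for any two rows $a,b$, one of
$a\sm b$ and $b\sm a$ lies entirely before the other. Sorting the rows in decreasing
lexicographic order then avoids $Slash$. A disjoint union of paths has a good ordering. This
deals with the cycles, and with deleting the added vertex of $F_n$.

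Consider a fan with $x_1$ a row, and delete $e$ or $e'$. List $e'$ (if present), then the columns
of the path in order. In $F_n$ insert the added column just after $x_2$. In $D_n$ and $D_n^+$
put the hub for $x_1$ last, and put the hub for $x_n$ first if it is a column. This ordering is
good. If instead we delete some $x_j$ or a hub, we obtain a submatrix of a longer fan without its
separate edge. Indeed, replace $x_j$ by five consecutive path vertices, or add four vertices at
the end whose hub was deleted. The second and third new vertices then play the role of the
separate edge.

Finally, each matrix in the table has a good ordering when $s$ is given the opposite parity.
Put the $t_j$ with odd $j$ before those with even $j$, beginning with $t_{-1}$. In the second
case put $t_{s+1}$ last, in the third put $z$ first, and in the fourth put $z$ last. A ladder with
one line deleted is a submatrix of such a matrix: replace a deleted $x_j$ by three consecutive
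lines, and for a deleted $u$ or $v$ add two lines after $x_n$ or before $x_1$, respectively.

Once Theorem~\ref{complete} below is proved (its proof does not use the present proposition), the
sporadic matrices need only a short inspection. They have at most ten lines. The members of $\LL$
with at most nine lines are $C_8,D_5,S_1,S_2$, and none of these is a proper submatrix of any
$S_i$. \qed

\section{Matrices without asteroidal triples}

\begin{tm}\label{noAT}
If $M$ is not orderable and has no asteroidal triple, then $M$ contains a ladder.
\end{tm}

The plan is as follows. A shortest odd cycle of $K$ consists, apart from one or two rows, of a
sequence in which only consecutive rows are incomparable. This sequence is the body of a ladder.
We then construct its two ends separately, and finally examine the entries between the ends.

\medskip
\pf Let $(a_0,A_0),\dots,(a_{k-1},A_{k-1})$ be a shortest odd cycle of $K$, with subscripts
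modulo $k$. Then $k\ge5$ and the cycle has no chord, that is,
\begin{equation}\label{chord}
a_i\in A_j\mbox{ and }a_j\in A_i\quad\mbox{imply}\quad j=i\pm1.
\end{equation}
Call a position $i$ {\em dominant} if $a_j\in A_i$ for all $j\ne i$.

\step{Claim 1.} If $a_i,a_j$ are incomparable and $2\le j-i\le k-2$, then one of the positions
$i,\dots,j$ is dominant.

\step{Proof of Claim 1.} We may assume that no proper subinterval satisfies the hypothesis. By
(\ref{chord}) and symmetry, assume $i=0$ and $a_0\notin A_j$. By Lemma~\ref{tri}, $A_j$ lies in a
component of $H_{a_0}$. In particular $a_0$ and $a_{j-1}$ are incomparable, so $j=2$. Since
$a_1\in A_2\cap A_0$, we get $a_3\in A_2\subseteq A_0$.

Now $a_0\notin A_3$ by (\ref{chord}), so $a_2$ and $a_4$ lie in one component $B$ of $H_{a_0}$.
If $B\ne A_0$, then Lemma~\ref{tri} gives $B\subseteq A_1$ and $A_0\subseteq A_4$. Thus
$a_4\in A_1$ and $a_1\in A_4$, contrary to (\ref{chord}). So $a_1,\dots,a_4\in A_0$. Finally, if
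$a_{l-1},a_l\in A_0$ with $2\le l\le k-2$, then $a_0\notin A_l$, and so
$a_{l+1}\in A_l\subseteq A_0$. By induction, position $0$ is dominant. \qed

\medskip
A row that is comparable with each of two incomparable rows strictly contains both, or is
strictly contained in both. Suppose all nonconsecutive rows of the cycle were comparable. Moving
one subscript at a time, we would get $a_i\supsetneq a_{i+2}$ for all $i$, or the reverse for
all $i$, which is absurd. So there is a dominant position. By (\ref{chord}) there is either just
one, or there are two and they are consecutive.

Let $b_1,\dots,b_s$ be the rows at the other positions, in order, and let $B_1,\dots,B_s$ be the
corresponding components. Let $g$ precede $b_1$ and $g'$ follow $b_s$ on the cycle. Then $s\ge3$,
and $g=g'$ exactly when $s$ is even. By Claim~1 and the observation just made, we may reverse the
cycle if necessary so that $b_i\supseteq b_j$ whenever $j\ge i+2$. Choose
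$t_j\in b_{j+1}\sm b_j$ for $1\le j<s$. Then
\begin{equation}\label{lad}
t_j\in b_i\quad\mbox{if and only if}\quad i<j\ \mbox{ or }\ i=j+1.
\end{equation}
Complementing $M$ and reversing the cycle preserves this setting and exchanges the two ends.
This is the symmetry we refer to below.

Let $X$ and $X'$ be the components of $H_{b_2}$ containing $g$ and $g'$. By (\ref{chord}),
$g\notin B_i$ for $2\le i\le s-1$, and also for $i=s$ when $s$ is odd. Applying Lemma~\ref{tri}
to successive rows, we see that for all these $i$, which include $2$ and $3$, the set $X$ is a
component of $H_{b_i}$ different from $B_i$. Likewise $X\subseteq B_1$. Each $h\in X$ is constant
on $b_i\sd b_{i+1}$ whenever $h\notin B_i\cup B_{i+1}$, by Lemma~\ref{const}. So (\ref{lad}) gives
\begin{equation}\label{hconst}
\mbox{each $h\in X$ is constant on }(b_2\sd b_3)\cup\{t_1,\dots,t_{s-1}\}.
\end{equation}
For $h\in X$ and $h'\in X'$ we have two tests for the parity of $s$.
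\begin{description}
\item{(E)} If $h\in B_s$ or $b_2|hh'$, then $s$ is even.
\item{(O)} If $h'\equiv_hb_2$ and $h\equiv_{h'}b_2$, then $s$ is odd.
\end{description}
Indeed, for odd $s$ we have $X\ne B_s$, and $X=X'$ would make $g,g',b_2$ an asteroidal triple.
For even $s$ we have $X=X'$, and the hypothesis of (O) would make $h,h',b_2$ an asteroidal triple.

\step{Claim 2.} There are rows $h\in X$, $b_0\in B_1$ and a column $t_0$ such that (\ref{lad})
holds for $0\le i\le s$ and $0\le j<s$, and one of the following occurs.
\begin{description}
\item{\em Type 1.} $h=b_0$, and some column $z$ lies in $b_1,\dots,b_s$ but not in $b_0$.
\item{\em Type 2.} $h$ contains none of $t_0,\dots,t_{s-1}$; some column $t_{-1}$ lies in $h$ and
$b_0$ but in none of $b_1,\dots,b_s$; and $b_2\subseteq b_0\cup h$.
\end{description}

\step{Proof of Claim 2.} Take a shortest path $h\,x\dots b_2$ in $H_{b_1}$ from $X$ to $b_2$.
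Since $x\notin X$, neither $b_2|hx$ nor $b_3|hx$. By Lemma~\ref{tri}, the path has length at most
two.

Suppose it has length one, say $b_1|hb_2$ by $(t_0,y)$. Then
$y\in b_2\sm b_1\subseteq b_2\sm b_3$, so $h$ contains the whole set in (\ref{hconst}). As
$t_0\notin h\cup b_2$, it follows that $t_0\notin b_3$, and hence $t_0$ lies in none of
$b_2,\dots,b_s$. Put $b_0=h$ and take $z\in b_2\sm h$. If $z\in b_i\sm b_{i+1}$ with $2\le i<s$,
then $b_i|hb_{i+1}$ by $(z,t_i)$, although $h\notin B_i$. So $z$ lies in $b_2,\dots,b_s$, and in
$b_1\supseteq b_3$. This is Type~1.

Suppose it has length two, so that $b_1|hb_2$ fails. Let $b_1|hx$ by $(t_0,t_{-1})$. If
$t_{-1}\in b_2$, then $t_0\in b_2$. In that case $t_{-1}\in b_2\sm b_3$, so (\ref{hconst}) gives
$t_0\in b_3$, and then $b_3|hx$, a contradiction. Hence $t_{-1}\notin b_1\cup b_2$, and $t_{-1}$
lies in none of $b_1,\dots,b_s$. The failure of $b_2|hx$ and $b_3|hx$ now gives
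$b_2\cup b_3\subseteq x\cup h$. In particular $t_0$ lies in none of $b_2,\dots,b_s$.

Since $b_1|xb_2$, there is $y\in b_2\sm b_1$. Here $y\notin h$, as otherwise $b_1|hb_2$ by
$(t_0,y)$. So by (\ref{hconst}) $h$ contains none of $t_1,\dots,t_{s-1}$. These columns lie in
$b_2\cup b_3$, and therefore in $x$. With $b_0=x$ this is Type~2. \qed

\medskip
By symmetry there are $h'\in X'$, $b_{s+1}\in B_s$ and $t_s$ such that (\ref{lad}) holds for
$1\le i\le s+1$ and $1\le j\le s$, and one of the following occurs.
\begin{description}
\item{\em Type $1'$.} $h'=b_{s+1}$, and some column $z'$ lies in $b_{s+1}$ but in none of
$b_1,\dots,b_s$.
\item{\em Type $2'$.} $h'$ contains $t_1,\dots,t_s$, and some column $t_{s+1}$ lies in
$b_1,\dots,b_s$ but in neither $h'$ nor $b_{s+1}$.
\end{description}

\step{Claim 3.} Relation (\ref{lad}) holds for all $0\le i\le s+1$ and $0\le j\le s$.

\step{Proof of Claim 3.} By symmetry it suffices to show that $t_s\in b_0$. Suppose not. In
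Type~1, $b_{s-1}|hb_s$ by $(t_s,t_{s-1})$, although $h\notin B_{s-1}$. In Type~2 we have
$t_s\in h$, because $t_s\in b_2$. Then $b_0|hb_1$ by $(t_1,t_s)$, $h|b_0b_s$ by $(t_s,t_{s-1})$,
and $h|b_sb_1$ by $(t_{-1},t_{s-1})$. As also $b_1|hb_0$, the rows $h,b_0,b_1$ form an asteroidal
triple. \qed

\medskip
Let $\sigma$ be the sequence $b_0,t_0,b_1,t_1,\dots,b_s,t_s$. There are two situations in which
it closes up at once.
\begin{itemize}
\item In Type~1, suppose $z\notin b_{s+1}$. Then $b_s|hb_{s+1}$ by $(z,t_s)$, so $s$ is even by
(E). The sequence $\sigma,b_{s+1},z$ gives $O_{2s+4}$.
\item In Type~2, suppose $t_s\in h$ or $t_{-1}\in b_{s+1}$. Then $b_s|hb_{s+1}$ by $(t_{s-1},t_s)$
or $(t_{s-1},t_{-1})$, so $s$ is even. The sequence $t_{-1},\sigma,h$ or
$t_{-1},\sigma,b_{s+1}$, respectively, gives $O_{2s+4}$.
\end{itemize}
Assume that neither these nor the symmetric situations occur. Thus, whenever the lines concerned
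are defined,
\[z\in b_{s+1},\quad t_s\notin h,\quad t_{-1}\notin b_{s+1},\qquad
z'\notin b_0,\quad t_0\in h',\quad t_{s+1}\in b_0,\]
where the conditions on $h$ and $h'$ apply to Types $2$ and $2'$. Up to symmetry three cases
remain.

\step{Case 1: Types $1$ and $1'$.} We have $h|h'b_2$ by $(t_2,z)$ and $h'|hb_2$ by $(z',t_1)$.
So $s$ is odd by (O), and $z',\sigma,b_{s+1},z$ gives $L_{2s+3}$.

\step{Case 2: Types $2$ and $1'$.} If $z'\in h$, then $b_2|hh'$ by $(t_1,z')$, and $s$ is even.
If $z'\notin h$, then $h|h'b_2$ by $(t_{-1},t_s)$, $h'|hb_0$ by $(z',t_{-1})$, and $h'|b_0b_2$ by
$(z',t_1)$, so $s$ is odd. Either way $z',t_{-1},\sigma,b_{s+1},h$ gives $L_{2s+4}$.

\step{Case 3: Types $2$ and $2'$.} Suppose $t_{s+1}\in h$. Then $h'|hb_2$ by $(t_0,t_{s+1})$,
$h|h'b_{s+1}$ by $(t_{s+1},t_s)$, and $h|b_{s+1}b_2$ by $(t_{-1},t_s)$. So $s$ is odd, and
$t_{-1},\sigma,b_{s+1},t_{s+1},h$ gives $O_{2s+6}$. The case $t_{-1}\notin h'$ is symmetric.
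Otherwise $b_2|hh'$ by $(t_{s+1},t_{-1})$. Then $s$ is even, and
$h',t_{-1},\sigma,b_{s+1},t_{s+1},h$ gives $L_{2s+5}$. \qed

\section{Matrices with asteroidal triples}

\begin{tm}\label{complete}
Every matrix that is not orderable contains a member of $\LL$.
\end{tm}

Throughout this section $M$ is a counterexample with as few lines as possible. By transposition
we assume that it has $n$ rows and at least $n$ columns. We are still free to complement it. By
Theorem~\ref{noAT}, $M$ has an asteroidal triple. No proper submatrix has one, so every
asteroidal triple, together with three connecting paths and witnesses for their edges, uses all
lines of $M$. We write $[xy\dots]$ for a column that lies in exactly the rows $x,y,\dots$.

We first dispose of $n\le4$. We then take an asteroidal triple with shortest connecting paths,
and show that a long path with a certain property yields a fan. In the remaining cases we move
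the triple along its paths until we find a cycle or a small member of the list.

\begin{lemma}\label{four}
$n\ge5$.
\end{lemma}

\pf Let $a,b,c$ be an asteroidal triple. If $a|bc$, $b|ac$ and $c|ab$, then $M$ contains $S_1$.
So if $n\le4$, we may assume that there is a fourth row $d$ with $b|ad$ and $b|dc$, while $b|ac$
fails. By complementation assume $a\cap c\subseteq b$. Then $[ad]$ and $[cd]$ occur. So does
$[b]$, since otherwise $[ab]$ and $[bc]$ occur and give $C_8$.

Since $b\equiv_ac$, we have $[bc]$, or $[bcd]$, or both $[bd]$ and $[a]$. Likewise we have $[ab]$,
or $[abd]$, or both $[bd]$ and $[c]$. Up to exchanging $a$ and $c$, the possibilities are:
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$[bc],[ab]$: & $C_8$ & $[bcd],[abd]$: & $D_5$ & $[bcd],[ab]$: & $S_2$\\
$[bc],[bd],[c]$: & $S_1$ & $[bcd],[bd],[c]$: & $S_4$ & $[bd],[a],[c]$: & $S_3$
\end{tabular}
\end{center}
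In each case $M$ contains the matrix named. \qed

\medskip
A {\em frame} is an asteroidal triple $a,b,c$ together with three paths, its {\em sides}: $P$ from
$a$ to $b$ in $H_c$, $Q$ from $b$ to $c$ in $H_a$, and $R$ from $c$ to $a$ in $H_b$. We require
that the total length $\ell=|P|+|Q|+|R|$ be least possible over all triples. Then $\ell\ge n\ge5$,
and the sides are induced paths. We always write $P=p_0p_1\dots p_m$, with $p_0=a$ and $p_m=b$, and
let $c|p_ip_{i+1}$ by $(w_i,y_i)$. The second consequence in Lemma~\ref{tri} will be applied to
sides without comment. For $m\ge3$ consider the conditions
\begin{description}
\item{$(\alpha)$} $c$ and $p_1$ are joined by a path in $H_b-a$;
\item{$(\beta)$} $c$ and $p_{m-1}$ are joined by a path in $H_a-b$.
\end{description}

\begin{lemma}\label{fan}
In a frame with $m\ge3$, at least one of $(\alpha)$ and $(\beta)$ fails.
\end{lemma}

\pf Suppose both hold. Call $p_1,\dots,p_{m-1}$ the {\em inner} rows. If $p_i$ is inner and
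$|i-j|\ge2$, then
\begin{equation}\label{T}
\mbox{$H_{p_i}$ has no path from $c$ to $p_j$ whose internal vertices are outside $P$.}
\end{equation}
Indeed, for $j>i$ such a path together with $(\alpha)$ makes $p_i,b,c$ an asteroidal triple of
$M-a$. The case $j<i$ is symmetric.

\step{Step 1: the structure of $P$.} By (\ref{T}) and Lemma~\ref{const}, each of $p_3,\dots,p_m$
is constant on $p_1\sd c$. By complementation assume that $p_3$ is disjoint from this set. If
$3\le j<m$ and $p_j$ is disjoint from it, then $p_1\cap c\subseteq p_j$, since $p_j|p_1c$ fails.
Hence $w_j\in c\sm p_1$, and $p_{j+1}$ is disjoint from $p_1\sd c$ too. So $w_0$ and $w_1$ lie in
none of $p_3,\dots,p_m$.

As $c|p_0p_3$ fails and both rows miss $w_0$, we have $y_2\notin p_0$. The row $p_0$ is constant
on $p_2\sd c$, which contains $y_2$ and $w_1$. Thus $w=w_1$ lies in no row of $P$. It follows that
nonconsecutive rows of $P$ meet only inside $c$, and that $p_i,p_{i+1}$ are the only rows of $P$
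containing $y_i$. In particular $p_i|p_{i+1}p_{i+2}$ by $(y_{i-1},y_{i+1})$ for $1\le i\le m-2$,
and symmetrically. So the proof of (\ref{T}) also applies when $p_i,p_j$ are consecutive inner
rows.

If $p_i$ is inner and some column of $c\cap p_j$ is missing from $p_i$, then $p_i|cp_j$, with
$y_{i-1}$ or $y_i$ as the other witness. Hence by (\ref{T}) all inner rows meet $c$ in the same set
$Z$, and $a\cap c,\ b\cap c\subseteq Z$. Put $p_i'=p_i\sm Z$ and $Y=p_0'\cup\dots\cup p_m'$. Then $Y$
is disjoint from $c$, and nonconsecutive sets $p_i'$ are disjoint.

\step{Step 2: the end at $a$.} We show that one of the following exists:
\begin{itemize}
\item a column $z\in Z\sm a$; or
\item a row $q$ containing $w,y_0,\dots,y_{m-1}$, and a column $v\in a\sm q$ lying in none of
$p_1,\dots,p_m,c$.
\end{itemize}
Assume $Z\subseteq a$. Write $Q$ as $c=q_0,q_1,\dots,b$, and let $a|q_lq_{l+1}$ by $(v_l,u_l)$. Let
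$q=q_t$ be the first row of $Q$ that meets $Y$, so $t\ge1$. The columns $u_0,\dots,u_{t-1}$ are
outside $Y\cup Z$, so $q_1,\dots,q_t$ are outside $P$. If $q$ misses a column $y$ of an inner
$p_i'$, then $q_0\dots q_t$ is a path of $H_{p_i}$, with witnesses $(y,u_l)$. In that case
(\ref{T}) excludes $p_i|qp_j$ whenever $|i-j|\ge2$ or $p_j$ is another inner row.

Suppose $q$ contains neither $y_0$ nor $y_{m-1}$. Taking $i=1$ and $y=y_0$ gives
$q\cap Y\subseteq p_0'\cup p_1'$, and symmetrically $q\cap Y\subseteq p_{m-1}'\cup p_m'$. Hence
$m=3$, and some column $y$ lies in $q\cap p_1'\cap p_2'$. The rows $a,p_1,p_2,b,q,q_{t-1}$ and the
columns $y,y_0,y_2,u_{t-1}$ then form $S_3$.

So $q$ contains one of $y_0,y_{m-1}$. If it contains $y_0$, then it contains $p_2',\dots,p_{m-1}'$
(take $j=0$). If it contains $y_{m-1}$, then it contains $p_1',\dots,p_{m-2}'$ (take $j=m$). Thus it
contains both columns, and every inner $p_i'$. It also contains $w$, as otherwise $aqb$ would be a
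path of $H_c$.

Put $v=v_{t-1}\in a\sm q$. If $v\notin Z$, it is the required column. Suppose $v\in Z$. Then
$a\,p_{m-1}\,b$ is a path of $H_{q_{t-1}}$, by $(u_{t-1},v)$ and $(u_{t-1},y_{m-1})$. Also
$q_0\dots q_{t-1}$ is a path of $H_b$, with witnesses $(y_{m-1},u_l)$. So $a,b,q_{t-1}$ is an
asteroidal triple with paths of total length at most
\[2+(|Q|-t+1)+(|R|+t-1)<\ell,\]
a contradiction.

\step{Step 3: the fan.} Symmetrically, the end at $b$ gives a column $z'\in Z\sm b$, or a row $q'$
and a column $v'\in b$ as above. Consider the induced path $a\,y_0\,p_1\dots y_{m-1}\,b$ and the
separate edge $cw$. If $z$ or $z'$ exists and is missing from both $a$ and $b$, we have $F_{2m+1}$.
Otherwise extend the path by $v$ and by $v'$, where these exist. If both exist and $q$ or $q'$
misses both, we have $F_{2m+3}$. In all remaining cases $z$ or $q$ is a hub for one end of the
path, and $z'$ or $q'$ is a hub for the other. So $M$ contains a fan, a contradiction. \qed

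\begin{lemma}\label{one}
Every frame has a side of length one.
\end{lemma}

\pf Suppose all sides of some frame have length at least two. By Lemma~\ref{const} we may assume
that any two of $a,b,c$ meet in the same set $Z$.

We claim that if $m\ge3$, then every row of $P$ contains $Z$. Let $p_j$ miss a column of $Z$. If
$j\ge2$, then $p_j\subseteq a\cup c$. For otherwise $p_j|ac$, and the triple $a,p_j,c$ has paths of
total length at most $j+(m-j+|Q|)+1<\ell$. Similarly $p_j\subseteq b\cup c$ if $j\le m-2$. As
$y_0\notin b\cup c$ we have $j\ne1$, and likewise $j\ne m-1$. But then both inclusions hold, and
$p_j\subseteq c$, which is impossible.

The same applies to the other sides. Hence every edge of every side has an end containing $Z$,
and no witness lies in $Z$. So $Z=\emptyset$, that is, $a,b,c$ are pairwise disjoint.

\step{Case 1: some side has length at least three.} By symmetry and Lemma~\ref{fan}, assume that
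$m\ge3$ and $(\alpha)$ fails. Write $R$ as $a,r_1,r_2,\dots,c$. Since the sides are induced, $p_j$
and $r_j$ are disjoint from $a$ for $j\ge2$, and $p_1$ is disjoint from $b$. If $p_1$ met $r_1$,
then $b|p_1r_1$, and $(\alpha)$ would hold. So $p_1\cap r_1=\emptyset$.

Take $x_0\in a\cap r_1$ and $x_1\in r_1\cap r_2$. Then $p_1|ar_1$ by $(y_1,x_0)$ and $r_1|ap_1$ by
$(x_1,y_0)$. Also $a|p_1p_2$ by $(x_0,y_1)$ and $a|r_1r_2$ by $(y_0,x_1)$. Thus
$W=p_1\dots b\dots c\dots r_1$ is a walk of length $\ell-2$ in $H_a$, and $a,p_1,r_1$ is an
asteroidal triple. By the minimality of $\ell$, $W$ is an induced path.

Let $d$ be the first row after $p_1$ on $W$ that meets $a$. At least two rows lie between $p_1$ and
$d$. Each of them is disjoint from $a$, and hence from all rows of $W$ not consecutive with it. So
the rows from $p_1$ to $d$, with columns joining consecutive rows, form an induced path of the
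bigraph. Close it by a column of $p_1\cap d$ if there is one, and through $a$ otherwise. We obtain
an induced cycle of length at least eight.

\step{Case 2: $P=apb$, $Q=bqc$, $R=cra$.} A row can serve as $p$ exactly when it meets $a$ and $b$
and does not contain $c$. The same holds, cyclically, for $q$ and $r$.

Suppose $n=5$, say $p=q$. As $p$ cannot serve as $r$, it contains $b$, and so $[bp]$ occurs. If
both $[ar]$ and $[cr]$ occur, then $p|ar$, $p|rc$, $a|pc$ and $c|pa$, so $M-b$ has an asteroidal
triple. Thus we may assume that $[cr]$ does not occur, which forces $[c]$ and $[cpr]$. If $[ar]$
does not occur either, then $[a]$ and $[apr]$ do, giving $F_7$. If $[ar]$ occurs, then $[ap]$ gives
$L_8$ and $[apr]$ gives $S_5$, and one of these two must occur.

Suppose $n=6$. Call $p$ {\em big} if it meets $c$. A big $p$ contains $a\cup b$, since it cannot
serve as $q$ or $r$. Define big for $q$ and $r$ in the same way. The witnesses needed in $a$ are a
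column in $p$, a column in $r$, and a column outside $q$. Every column of $a$ satisfies the first
requirement if $p$ is big, the second if $r$ is big, and the third if $q$ is not big. The same
holds for $b$ and $c$. So if one, two or three of $p,q,r$ are big, then $3+1+1$, $2+2+1$ or $1+1+1$
columns suffice, whereas $M$ needs at least six. Hence none is big, and each of $a,b,c$ needs two
columns. These are $[ap],[ar],[bp],[bq],[cq],[cr]$, and they give $C_{12}$. \qed

\step{Proof of Theorem \ref{complete}:} Consider frames with $|R|=1$, that is, with $b|ac$.

\step{Claim 1.} If $m\ge3$ and $(\alpha)$ fails, then $p_1|bc$ or $p_2|ac$.

\step{Proof of Claim 1.} Suppose neither holds. As $b|cp_1$ and $c|bp_1$ also fail, by
Lemma~\ref{const} we may assume $p_1\cap b=p_1\cap c=b\cap c$. Then $w_0,w_1,y_0,y_1\notin b$.

Let $m\ge4$. Neither $b|cp_2$ nor $c|bp_2$, so $p_2$ is constant on $b\sd c$. It misses $w_1$, so
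it misses $w_0$, and $p_2\cap c\subseteq b$. Since $c|ap_2$ fails, $a\cap p_2\subseteq c$, and hence
$a\cap p_2\subseteq b$. Thus $b|ap_2$ fails, and Lemma~\ref{tri} gives $p_2|ac$, a contradiction.

Let $m=3$. Since $a$ and $b$ miss $w_0$, we have $a\cap b\subseteq c$, so $y_2\notin a\cup c\cup p_1$.
As $p_2|ac$ fails, $a\cap c\subseteq p_2$. Hence $w_1\notin a$, and therefore $a\cap p_2\subseteq c$.
Take $x\in(a\cap c)\sm b$; then $x\notin p_1$. The six-cycle $a\,y_0\,p_1\,y_1\,p_2\,x$ and the
pendant paths $p_2\,y_2\,b$ and $x\,c\,w_1$ form $L_8$. \qed

\medskip
If $|Q|=1$, then $m\ge3$, and by Lemma~\ref{fan} and symmetry we may assume that $(\alpha)$ fails.
By Claim~1, one of the triples $p_1,b,c$ and $a,p_2,c$ then gives a frame with sides of lengths
$m-1,2,1$. So there is a frame with exactly one side of length one. From now on $|R|=1$ and
$m,|Q|\ge2$.

\step{Claim 2.} In every such frame with $m\ge3$, condition $(\beta)$ fails and $m=3$.

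\step{Proof of Claim 2.} Suppose $(\beta)$ holds, so that $(\alpha)$ fails. If $p_1|bc$, the triple
$p_1,b,c$ has paths of total length at most $m+2<\ell$. If $p_2|ac$, then $a,p_2,c$ is an asteroidal
triple of $M-b$. By Claim~1, therefore, $(\beta)$ fails. It follows that in $H_a$ the row $p_2$ is
neither equal nor adjacent to any row of $Q-b$.

Let $m\ge4$. Then $a|p_2b$ fails as well, since otherwise Lemma~\ref{tri} gives $c|p_2b$. By the
same lemma $Q$ is a path of $H_{p_2}$. Also $c\,a\,p_1\,p_2$ is a walk in $H_b$. So $p_2,b,c$ gives a
frame with sides of lengths $m-2$, $|Q|$, $3$, contrary to Lemma~\ref{one}. \qed

\medskip
The roles of $P$ and $Q$ are symmetric, so assume $3\ge m\ge|Q|\ge2$. By Lemma~\ref{const} and
complementation, assume that $b$ is disjoint from $a\sd c$. Fix $x\in(a\cap c)\sm b$.

\step{Case 1: $P=apb$ and $Q=bqc$.} Here $n=5$. The witnesses show that $M$ has
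\begin{itemize}
\item $[ap]$, or both $[a]$ and $[apq]$;
\item $[cq]$, or both $[c]$ and $[cpq]$;
\item $[bpq]$, or both $[bp]$ and $[bq]$.
\end{itemize}
If $[a]$ and $[cpq]$ both occur, then $bpc$ is a path of $H_a$, and $q$ is not needed. So by
symmetry assume that $[cq]$ occurs. Four possibilities remain.
\begin{itemize}
\item $[ap],[bpq]$. These columns, with $[cq]$ and $x$, provide all witnesses. But $M$ has at least
five columns.
\item $[ap],[bp],[bq]$. If $x\notin p\cap q$, we have $C_8$ or $C_{10}$. Otherwise $p|bq$, $q|bp$,
$b|pa$ and $b|aq$, so $M-c$ has an asteroidal triple.
\item $[a],[apq],[bp],[bq]$. With $[cq]$ these give $L_8$.
\item $[a],[apq],[bpq]$. If $x\notin p$, then $p|ac$ and $a|pq$, so $a,p,c$ is an asteroidal triple
of $M-b$. If $x\in p$, we have $D_6$ or $D_6^+$, with separate edge $c\,[cq]$ and hubs $x$ and $q$.
\end{itemize}

In the other cases $m=3$. Let $q$ be the neighbour of $b$ on $Q$, and take $u\in(b\cap q)\sm a$. Both
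$p_1$ and $b$ miss $w_0\in c\sm a$, so $p_1\cap b\subseteq c$. Hence $y_1\notin b$, and $y_2$ and $u$
lie in none of $a,c,p_1$. Since $(\beta)$ fails, neither $a|p_2q$ nor $a|p_2c$. In particular $p_2$
is constant on $a\sd c$.

\step{Case 2: $m=|Q|=3$.} If $p_2|ac$, then $a,p_2,c$ gives a frame with sides of lengths $2,4,1$,
contrary to Claim~2. As $y_2\in p_2\sm(a\cup c)$, it follows that $a\cap c\subseteq p_2$. Since
$c\not\subseteq p_2$, the row $p_2$ is disjoint from $a\sd c$. By symmetry both statements hold for
$q$, and so $p_2\cap q\subseteq a$. Now $p_2|bq$ by $(y_1,u)$, and symmetrically $q|bp_2$. Also
$b|p_2c$ by $(u,x)$ and $b|cq$ by $(y_2,x)$. Thus $p_2,b,q$ is an asteroidal triple of $M-a$.

\step{Case 3: $m=3$ and $Q=bqc$.} Let $a|qc$ by $(v,u')$. We first note that
\begin{equation}\label{last}
\mbox{one of the sets }(a\cap p_1)\sm(c\cup q)\mbox{ and }(c\cap q)\sm p_1\mbox{ is empty.}
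\end{equation}
Otherwise $p_1|cq$ and $p_1|qb$. Then $p_1,b,c$ gives a frame with all sides of length two,
contrary to Lemma~\ref{one}.

Suppose $p_2$ is disjoint from $a\sd c$. Both $p_2$ and $q$ miss $v$, so $p_2\cap q\subseteq a$. By
(\ref{last}), one of $y_0,u'$ lies in $p_1\cap q$. This column and $y_1,y_2,u$ form $C_8$ with the
rows $p_1,p_2,b,q$.

So $p_2\supseteq a\sd c$. Then $u'\in(p_2\cap q)\sm a$, and therefore $a\subseteq p_2\cup q$. It
follows that $w_1,w_2\in a\cap c\cap q$. As $w_1\notin p_1$, the first set in (\ref{last}) is empty.
Hence $y_0=[ap_1p_2q]$ and $v=[ap_2]$. If $w_0\notin q$, then $aqb$ is a path of $H_c$; so
$w_0=[cp_2q]$.

One of $y_2,u$ is $[p_2bq]$, since otherwise the rows $a,p_2,b,q$ and the columns $v,y_2,u,w_2$ form
$C_8$. One of $w_1,w_2$ is $[acq]$, since otherwise the rows $c,p_1,p_2,b$ and the columns
$w_2,y_0,y_2,w_1$ form $C_8$. Now the sequence
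\[p_2,\ [p_2bq],\ q,\ [ap_2],\ a,\ [cp_2q],\ c,\ [ap_1p_2q],\ p_1,\ [acq],\ b\]
gives $L_9$. This last contradiction proves the theorem. \qed

\section{The main result}

Theorem~\ref{matrices} follows from Proposition~\ref{easy} and Theorem~\ref{complete}. It shows
that (ii) and (iii) of Theorem~\ref{main} are equivalent. It remains to compare symmetric
orderings with arbitrary ones.

\step{Proof of Theorem \ref{main}:} In a $K_{3,3}$ with parts $\{a_1,a_2,a_3\}$ and
$\{b_1,b_2,b_3\}$, each of the pairs $(a_1,b_1)$, $(b_2,a_2)$, $(a_3,b_3)$, $(b_1,a_1)$ forces the
next. So (i) implies (ii), by Theorem~\ref{hhl}.

Conversely, let $\prec$ and $\prec'$ be the row and column orders of a $Slash$-free ordering of the
adjacency matrix. By Theorem~\ref{hhl}, it suffices to show that an invertible pair yields an
induced $K_{3,3}$.

Let $(u,v)$ force $(u',v')$. Then $u\prec v$ if and only if $u'\prec'v'$. Since the matrix is
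symmetric, also $u\prec'v$ if and only if $u'\prec v'$. So the two orders agree on both pairs or on
neither. In the first case the forcing preserves the $\prec$-order of the pair, and in the second
it reverses it.

A pair of nonadjacent vertices forces itself, so the orders agree on it. Consequently, if
$u\prec v\prec w$ and $uv,vw$ are non-edges, then $uw$ is a non-edge too; otherwise $(u,v)$ would
force $(w,v)$. A closed walk of odd length cannot go alternately up and down in $\prec$. Therefore
\begin{equation}\label{odd}
\mbox{every odd closed walk in $\overline G$ has three consecutive vertices independent in $G$.}
\end{equation}

Take a sequence of $k$ forcings from a pair to its reverse, and let $I$ be the set of all pairs
reachable from it by forcings. The set $I$ is closed under reversal. The orders must disagree on
all pairs of $I$. So $k$ is odd, and every pair of $I$ is an edge of $G$. Name the vertices of the
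$i$-th pair of the sequence $x_i\prec y_i$, with subscripts modulo $k$. Then $(x_i,y_i)$ forces
$(y_{i+1},x_{i+1})$. Thus $x_iy_i$ and $x_iy_{i\pm1}$ are edges, while the $x_i$ and the $y_i$ form two
odd closed walks in $\overline G$.

By (\ref{odd}), some set $T=\{x_{i-1},x_i,x_{i+1}\}$ is independent. The pair $(x_i,y_i)$ forces
$(y_{i+1},x_{i-1})$, so the latter is an edge. Hence $T$ is completely joined to $\{y_i,y_{i+1}\}$.
Choose disjoint sets $A\supseteq T$ and $B\supseteq\{y_i,y_{i+1}\}$, each connected in $\overline G$
and completely joined to each other in $G$, with $A\cup B$ maximal.

If $aa'$ and $bb'$ are non-edges in $A$ and $B$ respectively, then $(a,b)$ forces $(b',a')$. The
graph $\overline G[A]$ is connected and has a triangle, and $\overline G[B]$ is connected and has an
edge. So their tensor product is connected, and $A\times B\subseteq I$.

We claim that $x_j\in A$ and $y_j\in B$ imply $x_{j+1}\in A$ and $y_{j+1}\in B$. The vertex
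$y=y_{j+1}$ is not adjacent to $y_j$, so $y\notin A$. If $y\notin B$, then by maximality $y$ has a
non-neighbour in $A$. It also has the neighbour $x_j$ there. So $A$ contains a non-edge $aa'$ such
that $y$ is adjacent to $a$ but not to $a'$. Then $(a,y_j)\in I$ forces the nonadjacent pair $(y,a')$,
a contradiction. The argument for $x_{j+1}$ is the same, with $A$ and $B$ exchanged.

Thus all the $y_j$ lie in $B$. By (\ref{odd}), $B$ contains three independent vertices, and together
with $T$ they induce $K_{3,3}$. \qed

\section{Concluding remarks and open problems}\label{remarks}

The {\em strong comparability graphs} of \cite{hhl} are the loopless complements of strong
cocomparability graphs. Since $\LL$ is closed under complementation, the same list serves for
them.

\begin{cor}
A loopless graph is a strong comparability graph if and only if it has no induced $2K_3$ and its
adjacency matrix has no submatrix in $\LL$. \qed
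\end{cor}

A matrix is orderable exactly when it has a good column ordering, in the sense of the proof of
Proposition~\ref{easy}. This is the defining property of the ABA-free hypergraphs of Keszegh and
P\'alv\"olgyi \cite{kp}, and it also characterizes the possibly single-crossing approval profiles
(see \cite{cw}). Theorem~\ref{matrices} therefore lists the minimal obstructions in both settings.

For a bigraph $N$, let $N^{++}$ be the reflexive graph obtained by turning both sides into cliques.
Huang \cite{huang} proved that $N^{++}$ is a strong cocomparability graph exactly when $N$ is
orderable. Together with Theorem~\ref{matrices}, this gives the following.

\begin{cor}
The minimal forbidden induced subgraphs for strong cocomparability graphs that can be covered by
two cliques are precisely the graphs $N^{++}$ with $N\in\LL$. \qed
\end{cor}

By Theorem~\ref{main}, every other minimal forbidden graph except $K_{3,3}$ also arises from a
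member of $\LL$, by identifying some rows with columns and choosing the adjacencies that remain
free. We have not determined which of these choices give vertex-minimal graphs.

\begin{prob}
Determine the vertex-minimal graphs among those forbidden in Theorem~\ref{main}. In particular, is
the number of them on $n$ vertices bounded independently of $n$?
\end{prob}

\end{document}
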